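\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\osV}{\overline{\mathcal V}}

\begin{document}

\title{Geometric functionals of fractal percolation by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klatt and Winter proved that the rescaled mean intrinsic volumes of the
construction steps of fractal percolation converge, and they represented the
limits by series. Their proof rests on bounds for the total variation of
curvature measures. We give a short elementary proof of the full theorem. The
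intrinsic volumes are linear combinations of cell counts, the rescaled mean
cell counts decrease, and their decrements dominate every series in the
formula. Counting cells also yields finite formulas for the limits in all
dimensions, both for the construction steps and for their closed complements.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix integers $d\geq 1$ and $M\geq 2$ and a probability $p\in(0,1]$, and put
$r:=1/M$. Fractal percolation is built from the unit cube $F_0:=J:=[0,1]^d$ by
repeated random thinning. To pass from $F_{n-1}$ to $F_n$, cut each cube of
$F_{n-1}$ into $M^d$ closed cubes of side $r^n$ and retain each of these with
probability $p$, all choices being independent. The set $F_n$ is the union of
the retained cubes. The limit set $F:=\bigcap_n F_n$ goes back to Mandelbrot
\cite{Mandelbrot74}. It is nonempty with positive probability exactly when
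$M^dp>1$, and on this event its dimension is almost surely
\begin{align} \label{eq:D}
  D:=\frac{\log(M^dp)}{\log M},
\end{align}
see \cite{CCD88}. We use \eqref{eq:D} as the definition of $D$ for every $p$,
so that always $r^{-D}=M^dp$.

For $d\geq 2$ the connectivity of $F$ changes abruptly at a critical value of
$p$ \cite{CCD88}. In classical percolation models, such thresholds can often be
estimated from the mean Euler characteristic \cite{MW91,NMW08}. This led Klatt
and Winter \cite{KW20} to study the \emph{intrinsic volumes} $V_0,\ldots,V_d$
of the sets $F_n$, among which $V_0$ is the Euler characteristic and $V_d$ the
volume. We need only two standard facts about these functionals, see
\cite{KR97} or \cite[Ch.~14]{SW08}. First, they are defined on finite unions of
compact convex sets and are \emph{additive} there:
\[
  V_k(\emptyset)=0,\qquad V_k(X\cup Y)+V_k(X\cap Y)=V_k(X)+V_k(Y).
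\]
Second, an $m$-dimensional cube of side $a$ has $k$-th intrinsic volume
$\binom mk a^k$. In particular, $q_{d,k}:=V_k(J)=\binom dk$.

Let $J_1,\ldots,J_{M^d}$ be the cubes of side $r$ into which $J$ is cut. For
$n\geq 1$, let $F_n^j$ be the union of the cubes retained in step $n$ that lie
in $J_j$. The main theorem of \cite{KW20}, Theorem~1.1 there, reads as follows.

\begin{thm}[Klatt and Winter] \label{thm:main}
For all $d\geq 1$, $M\geq 2$, $p\in(0,1]$ and $k\in\{0,\ldots,d\}$, the
sequence $r^{n(D-k)}\E V_k(F_n)$ converges as $n\to\infty$. Its limit is
\begin{align} \label{eq:main}
  \osV_k(F)=q_{d,k}+\sum_{T\subset\{1,\ldots,M^d\},\,|T|\geq 2}(-1)^{|T|-1}
  \sum_{n=1}^\infty r^{n(D-k)}\,\E V_k\Big(\bigcap_{j\in T}F_n^j\Big),
\end{align}
and each of the series over $n$ converges absolutely.
\end{thm}

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. We write
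$V_k$ as a linear combination of the numbers of vertices, edges, squares and so
on. These counts are nonnegative, and each of them is subadditive. Convergence
of all the series then follows from a single telescoping sum.

Counting cells also gives finite formulas for the limits. For a nonempty set
$S\subset\{0,1\}^m$ and $A\subset\{1,\ldots,m\}$, let
$S_A\subset\{0,1\}^{|A|}$ be the image of $S$ under deletion of the coordinates
outside $A$. Define $\gamma(S)$ by recursion on $m$, setting $\gamma(S):=1$ for
$m=0$ and
\begin{align} \label{eq:gamma}
  \gamma(S):=\frac{p^{|S|-1}}{M^m-p^{|S|-1}}
  \sum_{A\subsetneq\{1,\ldots,m\}}(M-1)^{m-|A|}\,\gamma(S_A)
\end{align}
for $m\geq 1$. The numbers
\[
  \alpha_m:=\sum_{\emptyset\neq S\subset\{0,1\}^m}(-1)^{|S|-1}\gamma(S)
  \qquad\text{and}\qquad \beta_m:=\gamma(\{0,1\}^m)
\]
are rational functions of $M$ and $p$ and do not depend on $d$. As in
\cite{KW20}, we also consider the closed complements
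$C_n:=\overline{J\setminus F_n}$.

\begin{thm} \label{thm:explicit}
For all $d\geq 1$, $M\geq 2$, $p\in(0,1]$ and $k\in\{0,\ldots,d\}$,
\begin{align}
  \osV_k(F)&=\binom dk\sum_{m=0}^{d-k}(-1)^{d-k-m}\binom{d-k}{m}\alpha_m,
  \label{eq:explicit}\\
  \lim_{n\to\infty} r^{n(D-k)}\big(q_{d,k}-\E V_k(C_n)\big)
  &=\binom dk\sum_{m=0}^{d-k}(-1)^{d-k-m}\binom{d-k}{m}\beta_m.
  \label{eq:explicit-c}
\end{align}
\end{thm}

Since $r^{D-k}=r^{d-k}/p$, it follows that
$\osV_k^c(F):=\lim_{n} r^{n(D-k)}\E V_k(C_n)$ is finite for $p\geq r^{d-k}$ and
equals $+\infty$ for $p<r^{d-k}$. Convergence for $p>r^{d-k}$ is proved in
\cite[Theorem~6.1]{KW20}, and the behaviour at and below this value is
conjectured in the remark following that theorem. In the plane we recover
\cite[Theorems~1.2 and~1.3]{KW20}, with a shorter expression for $\osV_0(F)$.

\begin{cor} \label{cor:plane}
Let $d=2$. Then $\osV_2(F)=1$, $\osV_1(F)=2M(1-p)/(M-p)$ and
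\[
  \osV_0(F)=1-\frac{2p(M-1)}{M-p}-\frac{(M-1)^2(M+p)}{M-p}
  \Big(\frac{2p}{M^2-p}-\frac{4p^2}{M^2-p^2}+\frac{p^3}{M^2-p^3}\Big).
\]
If $p>1/M^2$, then also
\[
  \osV_0^c(F)=M^2(1-p)\,\frac{p^3+(M-1)p^2+(M-1)p-M}{(M^2-p^3)(M-p)}.
\]
\end{cor}

\section{Relation with earlier work and outline} \label{sec:earlier}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in
\cite{KW20}. The sequel \cite{KW23}, which treats almost sure convergence,
quotes the theorem from there. Klatt and Winter split $F_n$ into the pieces
$F_n^j$, apply inclusion-exclusion and sum over $n$. This produces the form of
\eqref{eq:main}, and we take this step from them.

The difficulty lies in the convergence of the series, since $V_k$ is in general
neither positive nor monotone on nonconvex sets. In
\cite[Proposition~5.1 and Section~7]{KW20} it is handled in three stages. The
functional $V_k$ is bounded by the total variation of a curvature measure. This
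variation is estimated for intersections of unions of grid cubes, using a bound
from \cite{W08} for unions of convex sets with bounded intersection number.
Finally, the traces of the $F_n^j$ on a common face are identified with fractal
percolations of lower dimension, whose cubes are counted by a Galton--Watson
process. None of these stages is needed below. Our proof does not estimate the
size of the intersections geometrically, and does not even use that they lie in
hyperplanes.

Both of our ingredients are classical. The expression of intrinsic volumes by
cell counts (Lemma~\ref{lem:cells}) is the basis of the work of Werman and
Wright \cite[Section~2]{WW16} on random cubical complexes. For independently
retained cubes they also observe a reduction from $(d,k)$ to $(d-k,0)$ like the
one visible in \eqref{eq:explicit}. Monotonicity under subdivision is a
familiar way to obtain a limit. Salepci and Welschinger
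\cite[Theorem~1.2]{SW18}, for instance, use it for mean Betti numbers in
barycentric subdivisions. Our contribution is to apply it to each cell count
separately and to notice that the decrements dominate the terms of
\eqref{eq:main}.

\smallskip\noindent\textbf{Outline.}
Section~\ref{sec:cells} introduces the cell counts, and Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}. Section~\ref{sec:explicit}, which is not needed
for that proof, establishes Theorem~\ref{thm:explicit} and
Corollary~\ref{cor:plane}.

\section{Fractal percolation as a random cubical complex} \label{sec:cells}

A \emph{cell of level $n$} is a subset of $J$ of the form
$I_1\times\cdots\times I_d$, where each $I_l$ is a point $\{zr^n\}$ or an
interval $[zr^n,(z+1)r^n]$ with $z\in\Z$. The intersection of two cells of
level $n$ is again such a cell or is empty. Hence the unions of cells of level
$n$ form a family closed under unions and intersections. It contains $J$,
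$F_n$, $C_n$ and all the sets $\bigcap_{j\in T}F_n^j$.

For $X$ in this family, let $f_{n,i}(X)$ be the number of $i$-dimensional cells
of level $n$ contained in $X$. A cell lies in $X$ if and only if its centre
does. So $f_{n,i}$ is a counting measure, and in particular it is additive.

\begin{lem} \label{lem:cells}
If $X$ is a union of cells of level $n$, then
\[
  r^{-nk}V_k(X)=\sum_{i=k}^d(-1)^{i-k}\binom ik f_{n,i}(X).
\]
\end{lem}

\begin{proof}
Both sides are additive, so by inclusion-exclusion we may assume that $X$ is a
single cell, of dimension $m$ say. If $m<k$, both sides vanish. Otherwise,
since $f_{n,i}(X)=\binom mi 2^{m-i}$, the right side equals
\[
  \binom mk\sum_{i=k}^m\binom{m-k}{i-k}(-1)^{i-k}2^{m-i}
  =\binom mk=r^{-nk}V_k(X). \qedhere
\]
\end{proof}

With probability $p$ the cube $J_j$ is retained in the first step, and then
$F_n^j$ is distributed as the image of $F_{n-1}$ under the homothety from $J$
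onto $J_j$. Otherwise $F_n^j$ is empty. The homothety maps the cells of level
$n-1$ bijectively to the cells of level $n$ in $J_j$. As $M^dp=r^{-D}$, we get
for $n\geq 1$
\begin{align} \label{eq:selfsim}
  \sum_{j=1}^{M^d}\E f_{n,i}(F_n^j)=r^{-D}\,\E f_{n-1,i}(F_{n-1}).
\end{align}

\section{Approximation of $F$ by the construction steps} \label{sec:proof}

Throughout this section $T$ denotes a subset of $\{1,\ldots,M^d\}$ with
$|T|\geq 2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\in\{0,\ldots,d\}$ put
\[
  a_i(n):=r^{nD}\,\E f_{n,i}(F_n)\quad(n\geq 0),\qquad
  a_i^T(n):=r^{nD}\,\E f_{n,i}\Big(\bigcap_{j\in T}F_n^j\Big)\quad(n\geq 1).
\]
A cell lying in exactly $s\geq 1$ of the sets $F_n^j$ contributes $s-1$ to the
difference $\sum_j f_{n,i}(F_n^j)-f_{n,i}(F_n)$, and a cell lying in
$\bigcap_{j\in T}F_n^j$ has $s\geq 2$. So this difference is at least
$f_{n,i}(\bigcap_{j\in T}F_n^j)$. Taking expectations and using
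\eqref{eq:selfsim}, we find
\begin{align} \label{eq:key}
  0\leq a_i^T(n)\leq a_i(n-1)-a_i(n).
\end{align}
The right side telescopes and $a_i(n)\geq 0$. Hence
$\sum_{n\geq 1}a_i^T(n)\leq a_i(0)<\infty$.

By inclusion-exclusion for $F_n=\bigcup_jF_n^j$ and \eqref{eq:selfsim} again,
\[
  a_i(n)-a_i(n-1)=\sum_T(-1)^{|T|-1}a_i^T(n).
\]
Summing over $n$ gives
\[
  \lim_{n\to\infty}a_i(n)=a_i(0)+\sum_T(-1)^{|T|-1}\sum_{n=1}^\infty a_i^T(n).
\]
Multiply this by $(-1)^{i-k}\binom ik$ and sum over $i=k,\ldots,d$. By
Lemma~\ref{lem:cells}, this turns $a_i(n)$ into $r^{n(D-k)}\E V_k(F_n)$, and
$a_i(0)$ into $q_{d,k}$, and $a_i^T(n)$ into
$r^{n(D-k)}\E V_k(\bigcap_{j\in T}F_n^j)$. We obtain \eqref{eq:main}. Each
series there is a finite linear combination of convergent series with
nonnegative terms, so it converges absolutely.
\end{proof}

\begin{rem}[On other retention rules]
The model entered the proof only through \eqref{eq:selfsim}. Suppose that every
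retained cube selects its retained subcubes according to an independent copy of
an arbitrary random set $I\subset\{1,\ldots,M^d\}$ with $\E|I|>0$. Then
\eqref{eq:selfsim} holds with $D:=\log\E|I|/\log M$, and so does
Theorem~\ref{thm:main}. This covers dependent and inhomogeneous retention, and
deterministic sets such as the Sierpi\'nski carpet.
\end{rem}

\begin{rem}[On the speed of convergence]
For fractal percolation, one more count shows that
\[
  r^{n(D-k)}\E V_k(F_n)=\osV_k(F)+O\big((p/M)^n\big)
\]
for all $d$ and $k$. This is the order found in \cite{KW20} for $d=2$, $k=0$
and in \cite{KW23} for $k=d-1$. Indeed, for $j\neq l$ the set $J_j\cap J_l$
contains at most $(2M^{n-1}+1)^{d-1}$ cells of level $n$. Each of them lies in
$F_n^j$ with probability at most $2^dp^n$, and independently the same holds for
$F_n^l$. Thus $a_i^{\{j,l\}}(n)=O((p/M)^n)$. Since $s-1\leq\binom s2$, we have
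$0\leq a_i(n-1)-a_i(n)\leq\sum_{|T|=2}a_i^T(n)$. Summing the tail and applying
Lemma~\ref{lem:cells} gives the claim.
\end{rem}

\section{Explicit formulas for the construction steps and their closed
complements} \label{sec:explicit}

To evaluate the limits we count patterns of neighbouring cubes, and we now
condition on the last step of the construction instead of the first. Let
$\sZ_n$ be the set of all $z\in\Z^d$ such that $r^n(z+J)$ is a cube retained in
step $n$, with $\sZ_0:=\{0\}$. For $B\subset\{1,\ldots,d\}$, let $\{0,1\}^B$ be
the set of vectors in $\{0,1\}^d$ that vanish outside $B$. We identify it with
$\{0,1\}^{|B|}$, so that for $S\subset\{0,1\}^B$ and $A\subset B$ the set $S_A$
arises from $S$ by setting the coordinates outside $A$ to zero. For nonempty
$S\subset\{0,1\}^B$ put
\[
  \gamma_n(S):=r^{nD}\sum_{z\in\Z^d}\P(z+S\subset\sZ_n).
\]

\begin{lem} \label{lem:patterns}
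For every nonempty $S\subset\{0,1\}^B$ we have $\gamma_n(S)\to\gamma(S)$ as
$n\to\infty$.
\end{lem}

\begin{proof}
Write $z=Mw+e$ with $w\in\Z^d$ and $e\in\{0,\ldots,M-1\}^d$, and let
$A:=\{l\in B: e_l=M-1\}$. The cubes of level $n$ indexed by $z+S$ have as
parents the cubes of level $n-1$ indexed by $w+S_A$. Hence
\[
  \P(z+S\subset\sZ_n)=p^{|S|}\,\P(w+S_A\subset\sZ_{n-1}).
\]
With $m:=|B|$, each $A\subset B$ arises from $M^{d-m}(M-1)^{m-|A|}$ vectors
$e$. Summing over $w$ and $e$ gives
\begin{align} \label{eq:rec}
  \gamma_n(S)=\frac{p^{|S|-1}}{M^m}\sum_{A\subset B}(M-1)^{m-|A|}\,
  \gamma_{n-1}(S_A).
\end{align}
We use induction on $m$. For $m=0$, \eqref{eq:rec} gives
$\gamma_n(S)=\gamma_0(S)=1$. For $m\geq 1$, separate the term $A=B$ to obtain
$\gamma_n(S)=\lambda\gamma_{n-1}(S)+y_n$ with $\lambda:=p^{|S|-1}/M^m<1$. By
the induction hypothesis $y_n$ has a limit $y$. Therefore
$\gamma_n(S)\to y/(1-\lambda)$, which is the right side of \eqref{eq:gamma}.
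\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Every cell of level $n$ and dimension $d-m$ can be written uniquely as
\[
  Q=r^n\big(z+\{x\in J: x_l=1\text{ for }l\in B\}\big),
  \qquad z\in\Z^d,\quad |B|=m.
\]
The cubes of the grid $r^n\Z^d$ containing $Q$ are those indexed by
$z+\{0,1\}^B$. So $Q\subset F_n$ if and only if $z+\{0,1\}^B$ meets $\sZ_n$.
The latter never happens for pairs $(z,B)$ with $Q\not\subset J$. By
inclusion-exclusion and Lemma~\ref{lem:patterns},
\begin{align} \label{eq:alpha}
  r^{nD}\,\E f_{n,d-m}(F_n)=\sum_{|B|=m}\
  \sum_{\emptyset\neq S\subset\{0,1\}^B}(-1)^{|S|-1}\gamma_n(S)
  \longrightarrow\binom dm\alpha_m.
\end{align}

The set $C_n$ is the union of the $d$-dimensional cells of level $n$ that are
not retained. Hence the pairs $(z,B)$ with $z+\{0,1\}^B\subset\sZ_n$ correspond
exactly to the cells contained neither in $\partial J$ nor in $C_n$. There are
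$O(M^{n(d-1)})$ cells in $\partial J$, and each fails to lie in $C_n$ with
probability at most $p^n$. Thus
\begin{align} \label{eq:beta}
  r^{nD}\big(f_{n,d-m}(J)-\E f_{n,d-m}(C_n)\big)
  =\sum_{|B|=m}\gamma_n(\{0,1\}^B)+O(M^{-n})
  \longrightarrow\binom dm\beta_m.
\end{align}
Insert \eqref{eq:alpha} and \eqref{eq:beta} into Lemma~\ref{lem:cells} with
$i=d-m$, and use $\binom{d-m}{k}\binom dm=\binom dk\binom{d-k}{m}$. This yields
\eqref{eq:explicit} and \eqref{eq:explicit-c}.
\end{proof}

\noindent\emph{The case $d=1$.}
By induction, \eqref{eq:gamma} gives $\gamma(S)=1$ whenever $|S|=1$. It also
gives
\[
  \gamma(\{0,1\})=b:=\frac{p(M-1)}{M-p}.
\]
So $\alpha_0=\beta_0=1$, $\alpha_1=2-b$ and $\beta_1=b$. On the interval we
obtain $\osV_1(F)=1$ and $\osV_0(F)=1-b=M(1-p)/(M-p)$. The same values show
that $\osV_d(F)=1$ and $\osV_{d-1}(F)=d(1-b)$ in every dimension.

\medskip\noindent\emph{The case $d=2$.}
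Here only $\alpha_2$ and $\beta_2$ remain to be computed. We abbreviate
\[
  g_s:=\frac{p^s}{M^2-p^s},\qquad
  c:=(M-1)^2+2(M-1)b=\frac{(M-1)^2(M+p)}{M-p}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The values of $\osV_2(F)$ and $\osV_1(F)$ have just been found. Among the
nonempty subsets of $\{0,1\}^2$ there are four singletons, with $\gamma=1$, and
four pairs of adjacent points, with
\[
  \gamma=g_1\big((M-1)^2+(M-1)(1+b)\big)=b.
\]
The remaining subsets are the two diagonals, the four triples and the full set.
Each of these projects onto $\{0,1\}$ in both coordinates, so
$\gamma(S)=c\,g_{|S|-1}$. Therefore
\[
  \alpha_2=4-4b-c\,(2g_1-4g_2+g_3),\qquad \beta_2=c\,g_3.
\]
By \eqref{eq:explicit},
\begin{align} \label{eq:V0}
  \osV_0(F)=\alpha_2-2\alpha_1+1=1-2b-c\,(2g_1-4g_2+g_3),
\end{align}
as claimed. If $p>1/M^2$, then $r^{nD}\to 0$, and \eqref{eq:explicit-c} gives
\[
  \osV_0^c(F)=-1+2b-c\,g_3
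  =M^2\,\frac{-M+(2M-1)p+(2-M)p^3-p^4}{(M^2-p^3)(M-p)}.
\]
The last numerator factors as $(1-p)\big(p^3+(M-1)p^2+(M-1)p-M\big)$.
\end{proof}

\begin{rem}
In our notation, the expression for $\osV_0(F)$ in \cite[Theorem~1.2]{KW20} is
\[
  1-6b+4b^2+2(M^2-1)g_1
  +\frac{p^3(M-1)^2}{M-p^2}\Big(\frac{M+p^2}{M^2-p^3}-\frac{2}{M-p}\Big).
\]
Here $b^2=c\,g_2$ and $(M^2-1)g_1=2b-c\,g_1$, and the last term equals
$-c\,g_3$. So it agrees with \eqref{eq:V0}.
\end{rem}

\end{document}
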